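\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Ps}{\mathcal P_s}
\newcommand{\y}{\mathbf y}
\newcommand{\sh}{\mathbf a}
\newcommand{\Sh}{\mathrm{Sh}_{\mathcal E}}
\newcommand{\Psh}{\mathrm{Psh}_{\mathcal E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ax}[1]{\textbf{(#1)}}
\newcommand{\PiS}{\ax{$\Pi$S}}
\newcommand{\PiE}{\ax{$\Pi$E}}

\title{Predicative Algebraic Set Theory:\\ Sheaves on Large and Tame Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Berg and Moerdijk proved that predicative categories with small maps satisfying fullness are closed under sheaves, provided the site has a small codomain map and a presentation. We remove all three hypotheses from the closure theorem and determine when fullness is inherited. For sites with a small codomain map, presentability can be weakened to a condition we call tameness. If covers are inhabited, tameness is necessary and sufficient for fullness to be inherited. Presentability itself is equivalent to fullness for sheaves on an associated three-layer site. Kripke models show that these conditions are distinct.
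\end{abstract}

\section{Introduction}

Algebraic set theory studies models of set theory through categories of classes equipped with a notion of small map. One of its aims is to exhibit sheaf models as a closure property of such categories. For predicative theories like Aczel's {\bf CZF} this was achieved by van den Berg and Moerdijk. Their main theorem \cite[\S2.5]{BM3} says that internal sheaves over a predicative category with small maps again form such a category, under three assumptions. The codomain map of the site is small. The topology has a presentation, so that every object has a set of basic covers. And the base satisfies one of three lists of axioms, each of which implies the fullness axiom \ax{F}. The chosen list is then inherited by the sheaves.

Some restriction is unavoidable, since double negation sheaves cannot always inherit fullness \cite{Gra,Gam}. The purpose of this paper is to find out which restrictions are needed.

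We first show that the closure theorem needs none of the three assumptions. It holds for arbitrary sites, possibly large, subject to three conditions which are forced as soon as the representables are to lie in the resulting category. When the codomain map is small, they just say that being a cover is a bounded property. In this generality we also give an exact criterion for fullness.

For sites with a small codomain map we then introduce \emph{tameness}. A presentation is one set of covers refining all covers. Tameness asks for a set of covers which \emph{locally} refines the covers in any family of a given size, and this set may depend on the size. Sheaves on a tame site inherit fullness and, separately, exponentiation, multiple choice and smallness of W-types, in the combinations listed in Theorem~\ref{B}. Conversely, if covers are inhabited and the sheaves satisfy fullness, the site is tame. Presentability is not necessary, but it is exactly what is needed if one also wants fullness for a certain site $\C^+$ built from $\C$.

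We now compare this with earlier work. Gambino \cite{Gam} treated Heyting-valued models, using a presentation to obtain subset collection. Awodey, Gambino, Lumsdaine and Warren \cite{AGLW} proved closure under arbitrary Lawvere--Tierney topologies, for exact categories and without W-types. They left open which conditions on the topology make further axioms stable. Our small maps are their locally small maps, which go back to \cite{JM}. Boundedness of covers as a hypothesis for sheafification appears in \cite[\S6]{BM0}. That paper also announced that exponentiation suffices for the sheaf theorem, a claim called into doubt in a footnote of \cite{BM3}. We show that it does suffice. We also dispense with the chosen pullbacks or products used in the proofs of fullness in \cite{BM3}.

Over a classical base, Shulman \cite{Shu} showed that small sheaves on a large site form an infinitary pretopos; our condition \ax{L} is the connected part of his condition on finite limits. Local cartesian closure of small presheaves is characterised in \cite{AR}, building on \cite{CR}. The word ``tame'', and the idea of reducing set-many dense classes to a fixed set, come from class forcing \cite{Fri}. Our examples start from a Kripke model of Lubarsky \cite{Lub}.

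Two limitations should be stated. We use the axiom of multiple choice in the form adopted in \cite{BM4}. The stronger form of \cite{MP2,BM3} is inherited for presentable sites, and we do not know whether it is for tame ones. Also, our necessity results concern fullness in the category of sheaves, and not merely in its cumulative hierarchy.

Section 2 contains the definitions and the main results. Section 3 treats arbitrary sites, Section 4 tame sites, and Section 5 the examples.

\section{Preliminaries}

\subsection{Categories with small maps}

We use the definitions of \cite[\S2.1]{BM3}. A \emph{category with small maps} is a positive Heyting category $\E$ with a class of maps satisfying the following axioms: pullback stability \ax{A1}, descent along covers \ax{A2}, closure under sums \ax{A3}, smallness of $0$, $1$ and $1+1$ \ax{A4}, closure under composition \ax{A5} and quotients \ax{A6}, collection \ax{A7}, preservation of small monos by $\forall$ along small maps \ax{A8}, and smallness of diagonals \ax{A9}. It is \emph{predicative} if, in addition, small maps are exponentiable \PiE{} and have W-types \ax{WE}, there is a small natural numbers object, there is a universal small map $E\to U$ (representability), and equivalence relations given by small monos have stable quotients (bounded exactness). All axioms are meant to hold in every slice.

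A predicative category with small maps has power classes $\Ps X$ and an initial $\Ps$-algebra \cite[Corollary 6.11, Theorem 7.4]{BM1}. We often use that $f\colon Z\to Y$ is small whenever some composite $gf$ is: indeed, $f$ is a pullback of the diagonal of $Y$ followed by a pullback of $gf$.

We argue in the internal logic, calling objects \emph{classes}, small objects \emph{sets}, and formulas defining small monos \emph{bounded}. Collection says that if $A$ is a set and $\forall a\in A\,\exists x\,\varphi(a,x)$, then there is a set of pairs $(a,x)$ satisfying $\varphi$ in which every $a$ occurs. Representability says that every set is a quotient of a fibre $E_u$. By descent, to show that a class is a set or that a formula is bounded, we may use any data known to exist.

\subsection{Inductive definitions and W-types}

An \emph{inductive definition} on a class $X$ is a subclass $\Phi\subseteq\Ps X\times X$. A subclass $K$ is \emph{$\Phi$-closed} if $(G,x)\in\Phi$ and $G\subseteq K$ imply $x\in K$. Let \ax{IND} be the statement that every inductive definition has a least closed subclass. Induction with parameters is then available, by quantifying universally over the parameters. The next lemma combines familiar arguments from \cite{AczR,MP1}.

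\begin{lemm}\label{ind}
In a category with small maps having power classes, a universal small map and a small natural numbers object, \PiE{} holds, and \ax{WE} is equivalent to \ax{IND}.
\end{lemm}
\begin{proof}
A function on a set is given by its graph, which is a set. This yields \PiE.

Assume \ax{WE} and let $\Phi$ be given. Form the W-type whose labels are the triples $(u,\phi\colon E_u\to X,x)$ with $(\mathrm{im}\,\phi,x)\in\Phi$, such a label having arity $E_u$ and conclusion $x$. By recursion into $\Ps1$, call a tree correct if for every $e\in E_u$ its $e$-th subtree is correct and has conclusion $\phi(e)$. The conclusions of correct trees lie in every closed class, by induction. They form a closed class, by collection and representability.

Assume \ax{IND}. Let $f\colon B\to A$ be small, with polynomial functor $P_f$, and let $L$ be the class of finite sequences in $A+B$. Then
\[ \sup(a,t)=\{\langle a\rangle\}\cup\{\langle a,b\rangle*l : b\in B_a,\ l\in t(b)\} \]
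defines an injective map $P_f(\Ps L)\to\Ps L$. Let $W$ be the least subclass closed under it. Given an algebra $m\colon P_fX\to X$, generate $\Gamma\subseteq W\times X$ by the rule: from $(tb,sb)$ for all $b\in B_a$, infer $(\sup(a,t),m(a,s))$. Every element of $\Gamma$ is the conclusion of a rule with premises in $\Gamma$. Since $\sup$ is injective, induction on $W$ shows that $\Gamma$ is the graph of a function. It is an algebra map, and by another induction it is the only one.
\end{proof}

\subsection{Fullness and further axioms}

A \emph{multi-valued section} (\emph{mvs}) of a map of sets $B\to A$ is a subset of $B$ mapping onto $A$. We consider the following axioms, read in the internal logic.
\begin{description}
\item[(F)] Every map of sets has a set of \emph{mvs}s such that every \emph{mvs} includes one of them. Such a set is called \emph{generic}.
\item[($\Pi$S)] If $A$ and $B$ are sets, so is $B^A$.
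\item[(WS)] The W-type of a map of sets is a set.
\item[(AMC)] For every set $A$ there is a set of surjections from sets onto $A$ such that one of them factors through any given surjection onto $A$. Such a set is called \emph{weakly initial}.
\item[(M)] All monos are small.
\item[(PS)] If $A$ is a set, so is $\Ps A$.
\end{description}
The initial $\Ps$-algebra models {\bf CZF} if \ax{F} holds, and {\bf IZF} if \ax{M} and \ax{PS} hold \cite{BM1}.

\subsection{Sites}

Fix a predicative category with small maps $\E$ and an internal category $\C$ of any size. We identify a presheaf $X$ with its class of elements, write $|x|=c$ for $x\in X(c)$, and write $xf$ for restriction. The representables are $\y c$. For a class $G$ of elements, $\langle G\rangle$ is the subpresheaf it generates. For a subpresheaf $D$, we write $[x\in D]$ for the sieve $\{f: xf\in D\}$. Sieves are always tagged with their codomain.

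\begin{defi}
A \emph{topology} assigns to each object $c$ a class $\Cov(c)$ of \emph{sets} of arrows into $c$. A sieve, possibly large, is \emph{covering} if it includes a member of $\Cov(c)$. We require:
\begin{enumerate}
\item $\{\mathrm{id}_c\}\in\Cov(c)$.
\item If $S\in\Cov(c)$ and $f\colon d\to c$, then $f^*\langle S\rangle$ is covering.
\item If $S\in\Cov(c)$ and $T$ is a set of arrows into $c$ with $f^*\langle T\rangle$ covering for all $f\in S$, then $T\in\Cov(c)$.
\end{enumerate}
A \emph{sheaf} is a presheaf in which compatible families on members of $\Cov$ glue uniquely.
\end{defi}

When the codomain map is small, this is equivalent to the notion of site in \cite{BM3}. By collection, local character extends to large sieves. Hence
\[ \overline G=\{x: [x\in\langle G\rangle]\text{ is covering}\} \]
defines a closure operator on subpresheaves, stable under pullback. We say that $G$ \emph{generates} $X$, or is \emph{dense}, if $\overline G=X$. A map is \emph{locally surjective} if its image is dense, and \emph{locally bijective} if moreover the diagonal is dense in its kernel pair.

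\begin{defi}
A presheaf is \emph{set-generated} if some set generates it. A map $Y\to X$ is \emph{small} if, for every $x\in X(c)$, the fibre $Y_x=\y c\times_XY$ is set-generated. We write $\Sh(\C)$ for the category of sheaves whose diagonal is small, equipped with these small maps.
\end{defi}

\begin{defi}
A site is \emph{admissible} if it satisfies the following.
\begin{description}
\item[(B)] The formula $S\in\Cov(c)$ is bounded.
\item[(L)] Pullbacks $\y a\times_{\y c}\y b$ and equalisers of maps $\y a\rightrightarrows\y c$ are set-generated.
\item[(H)] If $\mathcal G$ is a set of pairs $(f\colon d\to c,\,S)$, with $S$ a set of arrows into $d$, then the sieve
\[ \{g : \forall (f,S)\in\mathcal G\ \forall h,k\ (gh=fk\Rightarrow k\in\overline S)\} \]
on $c$ is set-generated.
\end{description}
\end{defi}

\begin{defi}
A \emph{pair} over $c$ is a diagram $B\to A\to\y c$ of set-generated presheaves with small diagonals. An \emph{mvs} of it is an arrow $g\colon d\to c$ with a closed, set-generated $P\subseteq g^*B$ such that $P\to g^*A$ is locally surjective. A \emph{solution set} is a set $G$ of \emph{mvs}s such that, for every \emph{mvs} $(g',Q)$, the sieve
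\[ \{h : \exists (g,P)\in G\ \exists k\ (g'h=gk\text{ and }k^*P\subseteq h^*Q)\} \]
is covering. The site \emph{has solution sets} if there is one whenever $A$ and $B$ are set-indexed sums of representables.
\end{defi}

\begin{defi}
Let the codomain map of $\C$ be small, and consider only sieves which are sets.

The site is \emph{presentable} if for every $c$ there is a set of covering sieves on $c$ such that every covering sieve on $c$ includes one of them.

It is \emph{tame} if for every presheaf $A\to\y c$ whose elements form a set there is a set $\B$ of covering sieves with the following property. For every dense subpresheaf $D\subseteq A$ which is a set, there is a covering sieve $T$ on $c$ such that $[a\in D]$ includes a member of $\B$ whenever $a\in A$ lies over an arrow in $T$.
\end{defi}

A site with a presentation in the sense of \cite{BM3} is presentable. A presentable site satisfies \ax{B}. It is also tame: collect basic covers for all objects $|a|$ with $a\in A$, and take $T$ maximal.

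\subsection{Main results}

\begin{theo}\label{A}
For every admissible site in a predicative category with small maps $\E$, the category $\Sh(\C)$ is a predicative category with small maps. It satisfies \ax{F} if and only if the site has solution sets. If the codomain map is small, admissibility reduces to \ax{B} and $\Sh(\C)$ contains all sheaves.
\end{theo}

Proposition~\ref{nec} shows that admissibility cannot be weakened. The criterion by solution sets is a fairly direct translation of \ax{F}. The next theorem replaces it by a condition on covers alone. An axiom, or a list of axioms, is \emph{inherited} if its validity in $\E$ implies its validity in $\Sh(\C)$.

\begin{theo}\label{B}
Let $\C$ be a site with small codomain map satisfying \ax{B}.
\begin{enumerate}
\item Each of \ax{M} and \ax{PS} is inherited.
\item If $\C$ is tame, each of the following four lists is inherited:
\[ \{\ax{F}\},\quad\{\PiS\},\quad\{\PiS,\ax{AMC}\},\quad\{\PiS,\ax{AMC},\ax{WS}\}. \]
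\item If all covering sieves are inhabited and $\Sh(\C)$ satisfies \ax{F}, then $\C$ is tame.
\item If $\C$ is presentable and $\E$ satisfies \PiS, the small maps of sheaves are the pointwise small ones.
\end{enumerate}
\end{theo}

\begin{coro}
Let $\E$ satisfy \ax{F} and let $\C$ be as in Theorem~\ref{B}. If $\C$ is tame, the initial $\Ps$-algebra in $\Sh(\C)$ is a model of {\bf CZF}. If covering sieves are inhabited, $\Sh(\C)$ satisfies \ax{F} if and only if $\C$ is tame.
\end{coro}

In Section 4.4 we define a site $\C^+$ on $\C\times\{0<1<2\}$.

\begin{theo}\label{C}
Let $\E$ satisfy \ax{F} and let $\C$ be as in Theorem~\ref{B}. Then $\C$ is presentable if and only if $\Sh(\C^+)$ satisfies \ax{F}.
\end{theo}

\section{Sheaves on an arbitrary site}

In this section we prove Theorem~\ref{A}. Its last sentence is immediate. If the codomain map is small, the presheaves in \ax{L} are sets, and so are the fibres of diagonals. Given \ax{B}, the sieve in \ax{H} is a bounded subclass of a set.

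\subsection{Small maps of presheaves}

\begin{lemm}\label{small}
Assume \ax{L}, and let $F\colon Y\to X$ be a map of presheaves.
\begin{enumerate}
\item If $X$ is set-generated, every class generating $X$ has a subset generating $X$.
\item The $x$ for which $Y_x$ is set-generated form a closed subpresheaf of $X$.
\item If $F$ is small and $X$ is set-generated, so is $Y$.
\item If $F$ is locally surjective and $Y$ is set-generated, so is $X$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Each member $x$ of a generating set has a cover $S$ such that every $xf$, for $f\in S$, is a restriction of an element of the given class. Apply collection twice.

(2) Let the set $G$ generate $Y_x$, and let $g\colon d\to|x|$. Then $Y_{xg}$ is generated by the elements
\begin{equation}\label{gen}
(h,yk)\quad\text{with }(f,y)\in G\text{ and }gh=fk.
\end{equation}
By \ax{L} and collection a set of these suffices. Conversely, if $Y_{xg}$ is set-generated for all $g$ in a cover, collect generating sets. Their images generate $Y_x$.

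(3) Collect generating sets of $Y_x$, for $x$ in a generating set of $X$, and take their images in $Y$.

(4) The image of a generating set generates.
\end{proof}

By (2), smallness can be tested on a generating class of the codomain. In particular, $A\to\y c$ is small if and only if $A$ is set-generated. Small maps are evidently stable under pullback. By (2) they descend along locally surjective maps, by (3) they compose, and by (4) they are closed under locally surjective quotients.

Presheaves with small diagonal are closed under finite limits and finite sums. They include all class-indexed sums of representables: the sieve on which $(i,f)$ and $(i',f')$ agree is generated by generators of the equaliser of $f$ and $f'$, taken subject to the bounded condition $i=i'$. Likewise they include the constant presheaves.

\subsection{Sheafification}

From now on the site is admissible, except in Proposition~\ref{nec}.

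\begin{lemm}\label{quot}
Let $R$ be a closed equivalence relation on a presheaf $P$, given by a small mono. There is a locally surjective map $q\colon P\to Q$ with kernel $R$ and $Q$ in $\Sh(\C)$. Every map from $P$ to a sheaf which identifies $R$-related elements factors uniquely through $q$.
\end{lemm}
\begin{proof}
The formula $xRx'$ is bounded. Indeed, it holds if and only if a generating set of the sieve $[(x,x')\in R]$ belongs to $\Cov$.

Say that elements $(f,x)$ and $(f',x')$ of $\y c\times P$ \emph{agree} if $(xg)R(x'g')$ whenever $fg=f'g'$. As $R$ is closed, it suffices to test this on a generating set of such $(g,g')$. So agreement is bounded, by \ax{L}.

A \emph{family} on $c$ is a set of pairwise agreeing elements of $\y c\times P$ whose first components cover $c$. Put $s\sim s'$ if all members of $s$ agree with all members of $s'$. This bounded relation is transitive, because the middle family covers and $R$ is closed. Let $Q(c)$ be the quotient, which exists by bounded exactness.

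Given $s$ and $g\colon d\to c$, consider the class of all $(h,xk)$ with $(f,x)\in s$ and $gh=fk$. Its members agree and their first components form a covering sieve. By collection it includes a family $t$. The class $[t]$ depends only on $[s]$ and $g$, and $[s]g=[t]$ makes $Q$ a presheaf. Put $q(x)=[\{(\mathrm{id},x)\}]$. Then $q$ has kernel $R$, and
\[ [s]f=q(x)\quad\text{for }(f,x)\in s. \]
Hence $q$ is locally surjective. The same formula shows that $Q$ is separated: if $[s]$ and $[s']$ coincide on a cover, the members of $s$ and $s'$ agree locally, and so agree.

Let $(z_g)_{g\in S}$ be compatible on a cover. Collect pairs $(g,t)$ with $[t]=z_g$. The elements $(gh,x)$ with $(h,x)\in t$ form a family, whose class glues the $z_g$. So $Q$ is a sheaf. Its diagonal is small, since the pairs $(qx,qx')$ are dense and the fibre there is $[(x,x')\in R]$. Finally, a map $\phi$ as in the statement extends by sending $[s]$ to the gluing of the $\phi(x)$, for $(f,x)\in s$.
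\end{proof}

Taking for $R$ the closure of the diagonal, we obtain an associated sheaf $\sh P$ for each $P$ with small diagonal. The unit $q\colon P\to\sh P$ is locally bijective. Locally bijective maps are stable under finite limits and are invertible between sheaves, so $\sh$ preserves finite limits. It also preserves small maps. For if $Y\to X$ is small, then $Y_x\to(\sh Y)_{qx}$ is locally surjective, and the elements $qx$ are dense.

The usual description of the logic of sheaves \cite[Chapter III]{MM} now applies to $\Sh(\C)$. Finite limits are pointwise, and subobjects are closed subpresheaves. Images are closures of pointwise images, so covers are the locally surjective maps. Sums are associated sheaves of pointwise sums, and are disjoint and stable. Universal quantification is given by
\[ \forall_FA=\{x:\ y\in A\text{ for all }(f,y)\in Y_x\}. \]
Thus $\Sh(\C)$ is a positive Heyting category, and its internal logic is given by Kripke--Joyal semantics.

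\subsection{The basic axioms}

\begin{prop}
$\Sh(\C)$ satisfies \ax{A1--9}, representability and bounded exactness, and has a small natural numbers object.
\end{prop}
\begin{proof}
Axioms \ax{A1}, \ax{A2}, \ax{A5} and \ax{A6} were noted after Lemma~\ref{small}. Axiom \ax{A9} holds by definition, and bounded exactness is Lemma~\ref{quot}. The constant presheaf on a set is small. Since $\sh$ preserves small maps, this gives \ax{A4}, and \ax{A3} follows in the same way. By recursion in $\E$, the associated sheaf of the constant presheaf $\mathbb N$ is a natural numbers object, and it is small.

For \ax{A8}, let $F\colon Y\to X$ and $A\subseteq Y$ be small, and let the set $G$ generate $Y_x$. Collect a set $\mathcal G$ of pairs $(f,S)$ with $(f,y)\in G$ and $\overline S=[y\in A]$, so that each $(f,y)\in G$ is accounted for. By (\ref{gen}), the sieve $[x\in\forall_FA]$ is the one in \ax{H}.

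We prove collection and representability together. Let $I$ be the class of triples $(c,u,\phi)$, with $\phi$ a function from $E_u$ to the arrows into $c$. The map
\[ \pi\colon\sum_{(c,u,\phi)\in I}\ \sum_{e\in E_u}\y(\mathrm{dom}\,\phi e)\longrightarrow\sum_{(c,u,\phi)\in I}\y c \]
is small, as one sees at the generators of its codomain. Let $Y\to X$ be small and let $Z\to Y$ be a cover. Let $I'$ be the class of triples $(x,u,\psi\colon E_u\to Z_x)$ such that the image of $\psi$ in $Y_x$ generates $Y_x$. Every $x$ occurs, by Lemma~\ref{small}(1), collection and representability in $\E$. The evident map $I'\to I$ exhibits
\[ \sum_{(x,u,\psi)\in I'}\ \sum_{e\in E_u}\y|\psi e|\longrightarrow\sum_{(x,u,\psi)\in I'}\y|x| \]
as a pullback of $\pi$. After sheafification this map covers $Y\to X$, by a square whose top edge factors through $Z$. This proves \ax{A7}. Taking $Z=Y$ shows that $\sh\pi$ is a universal small map.
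\end{proof}

The last argument also shows that our small maps are the locally small maps of \cite[\S4.2]{BM3}, whenever the latter are defined.

\begin{prop}
$\Sh(\C)$ has power classes and satisfies \ax{IND}. Hence it satisfies \PiE{} and \ax{WE}.
\end{prop}
\begin{proof}
Given $X$, let $P=\sum_{(c,G)}\y c$, where $G$ ranges over the sets of elements of $\y c\times X$. Let $M\subseteq\sh P\times X$ be the closed subpresheaf generated by the elements $(q(c,G,f),x)$ with $(f,x)\in G$. The fibre of $M\to\sh P$ at $q(c,G,\mathrm{id})$ is $\overline G$. So this map is small, and every small subobject of $X$ occurs as a fibre. The relation $M_p=M_{p'}$ on $\sh P$ is bounded, by \ax{A8}. Its quotient, with the image of $M$, is therefore a power class of $X$. The elements of $\Ps X$ at $c$ are the closed, set-generated $N\subseteq\y c\times X$.

Let $\Phi\subseteq\Ps X\times X$ be an inductive definition in sheaves. By Lemma~\ref{ind} in $\E$, there is a least class of elements of $X$ closed under the following rules:
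\begin{itemize}
\item from $x$ infer $xf$;
\item from $\{xf: f\in S\}$, where $S\in\Cov(|x|)$, infer $x$;
\item from $\{x':(f,x')\in G\}$, where $G$ is a set and $(\overline G,x)\in\Phi$, infer $x$.
\end{itemize}
The classes closed under the first two rules are the subobjects of $X$. Such a subobject is $\Phi$-closed exactly if it is closed under the third. This proves \ax{IND}, and Lemma~\ref{ind} in $\Sh(\C)$ gives the rest.
\end{proof}

Condition \ax{L} says precisely that representables have small diagonals and that the maps between them are small. The other two conditions are then forced.

\begin{prop}\label{nec}
Suppose that \ax{L} holds and that all class-indexed sums of representables admit locally bijective maps to sheaves. If $\Sh(\C)$ is a predicative category with small maps, the site is admissible.
\end{prop}
\begin{proof}
Lemma~\ref{small} and the descriptions of limits, subobjects and $\forall$ used only \ax{L}. Let $X=\sh\sum_{(c,S)}\y c$, with $S$ ranging over sets of arrows into $c$. Let $N\subseteq X$ be generated by the elements $q(c,S,f)$ with $f\in S$. This is a small mono, so it has a classifying map $\chi\colon X\to\Ps1$. Then $S\in\Cov(c)$ if and only if $\chi(q(c,S,\mathrm{id}))=\top$. Equality in $\E$ is bounded, so \ax{B} holds.

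For \ax{H}, apply \ax{A8} to the sheafification of
\[ \sum_{(c,\mathcal G)}\sum_{(f,S)\in\mathcal G}\y(\mathrm{dom}f)\longrightarrow\sum_{(c,\mathcal G)}\y c \]
and to the subobject generated by the sets $S$. The fibre of the resulting small mono at $q(c,\mathcal G,\mathrm{id})$ is the sieve in \ax{H}.
\end{proof}

\subsection{Fullness}

\begin{prop}\label{sol}
The following are equivalent: {\rm(i)} $\Sh(\C)$ satisfies \ax{F}; {\rm(ii)} every pair has a solution set; {\rm(iii)} the site has solution sets.
\end{prop}
\begin{proof}
Let $B\to A\to X$ be small maps of sheaves, and let $M\to X$ be the object of \emph{mvs}s of $B\to A$ over $X$. For $x\in X(c)$, the elements of $M_x$ are the \emph{mvs}s of the pair $B_x\to A_x\to\y c$. The small subobjects of $M_x$ are the closures of sets of these. So, by Kripke--Joyal semantics, \ax{F} says that every $x$ has a cover $S$ such that the pair at $xf$ has a solution set for each $f\in S$. Collecting these solution sets, and composing their arrows with $f$, gives a solution set at $x$. Hence \ax{F} says that all such fibre pairs have solution sets, and (ii) implies (i).

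Conversely, given a family of pairs, sheafify their sum. Each of the given pairs maps locally bijectively to a fibre pair. Such maps do not change closed subpresheaves or their set-generation. So (i) implies (ii).

Trivially (ii) implies (iii). For the converse, given a pair, choose locally surjective maps $A'\to A$ and $B'\to A'\times_AB$ from set-indexed sums of representables. This is possible by Lemma~\ref{small}(3). The inverse image of an \emph{mvs} of $B\to A$ is an \emph{mvs} of $B'\to A'$. The closure of the image of an \emph{mvs} of $B'\to A'$ is one of $B\to A$. So closures of images turn a solution set for $B'\to A'$ into one for $B\to A$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{Tame sites}

Throughout this section the codomain map is small and \ax{B} holds.

\subsection{Reduction to a single object}

The presheaves $\Psh(\C)$ are the sheaves for the trivial topology, and their small maps are the pointwise small ones. It is proved in \cite[\S3.1]{BM3} that each of \PiS, \ax{M}, \ax{PS} and \ax{WS} passes from $\E$ to $\Psh(\C)$.

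\begin{lemm}
Each of \ax{F} and \ax{AMC} passes from $\E$ to $\Psh(\C)$.
\end{lemm}
\begin{proof}
Let $B\to A\to\y c$ be a pair. The arrows $g$ into $c$ form a set, and each $g^*B\to g^*A$ is a map of sets of elements. Collect generic sets of \emph{mvs}s for these maps. The subpresheaves they generate form a solution set.

For \ax{AMC}, collect weakly initial sets of surjections $D\to g^*A$ onto the sets of elements. The maps $\sum_{\delta\in D}\y|\delta|\to g^*A$ form a family indexed by the small presheaf $\sum_{(g,D)}\y(\mathrm{dom}\,g)$. It is weakly initial, since covers of presheaves are surjective on elements.
\end{proof}

In $\Psh(\C)$ the object $\Ps1$ is the presheaf of small sieves. The covering ones form a bounded subobject, which is a topology on the terminal category inside $\Psh(\C)$ (compare \cite[\S2]{AGLW}). Unwinding the definitions shows that it has the same closure operator, sheaves and small maps as the given site.

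If $\C$ is tame, so is this new site. Indeed, given $A\to\y c$, collect sets $\B$ for all $g^*A$. The pullbacks of their members determine a small presheaf of covering sieves over $\y c$, which has the required property at every stage $g$. Presentability transfers in the same way.

So for parts (1), (2) and (4) of Theorem~\ref{B} we may assume that \emph{$\C$ is the terminal category}. A sieve is then a truth value $p\in\Ps1$, which we call \emph{dense} if it covers. Write $J\varphi$ for ``some dense truth value implies $\varphi$''. This operator is monotone, inflationary and idempotent, and it preserves conjunction. The logic of sheaves is obtained by prefixing $\exists$ and $\vee$ with $J$. A map of sheaves is small if each fibre has a dense subset. If $A$ is a dense subset of a sheaf $X$, then $Y^X=Y^A$ for every sheaf $Y$.

Tameness now says that for each set $A$ there is a set $\B$ of dense truth values such that, for all dense subsets $D\subseteq A$,
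\begin{equation}\label{tame}
J\big(\forall a\in A\ \exists q\in\B\ (q\to a\in D)\big).
\end{equation}

The axioms concern families of small sheaves. We fix a point in the base of the family and choose dense subsets and other data. This is harmless: the class of all choices maps onto the base, so its associated sheaf covers the base, and $\sh$ preserves finite limits and small maps.

\subsection{Exponentiation and fullness}

We start with Theorem~\ref{B}(1). Under \ax{M} the fibres of a mono of sheaves are sets. For \ax{PS}, let $A$ be a dense subset of $X$. A small subsheaf $N\subseteq X$ is bounded, by \ax{B}, and is the closure of $N\cap A$. So the power class of $X$ in sheaves is a quotient of $\Ps A$.

\begin{prop}
Let $\E$ satisfy \PiS. If the site is tame, the sheaves satisfy \PiS. If it is presentable, every small sheaf is a set.
\end{prop}
\begin{proof}
Let $A\subseteq X$ and $Y_0\subseteq Y$ be dense subsets of sheaves, and let $\B$ be as in (\ref{tame}) for $A$. The gluings of all functions $q\to Y_0$ with $q\in\B$ form a set $Y_1\subseteq Y$, by \PiS. Any $y$ with $q\to y\in Y_0$ for some $q\in\B$ belongs to $Y_1$.

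For $f\colon A\to Y$, apply (\ref{tame}) to $D=f^{-1}(Y_0)$. This gives $J(f\in Y_1^A)$. So $Y_1^A$ is a dense subset of $Y^X$. If instead $\B$ is a presentation, then $Y=Y_1$.
\end{proof}

The second statement proves Theorem~\ref{B}(4).

\begin{prop}
If $\E$ satisfies \ax{F} and the site is tame, the sheaves satisfy \ax{F}.
\end{prop}
\begin{proof}
We use Proposition~\ref{sol}. Given a map of sets $B\to A$, it suffices to find a set $G$ of subsets of $B$ with dense image in $A$, such that every subset $Q$ with dense image satisfies $J(\exists P\in G\ P\subseteq Q)$.

Take $\B$ as in (\ref{tame}), and a generic set of total relations $R\subseteq A\times\B$. For each of these put
\[ A_R=\{(a,q)\in R : q\text{ holds}\}. \]
Its image in $A$ is dense. Collect generic sets of \emph{mvs}s for the maps $A_R\times_AB\to A_R$, and let $G$ consist of their images in $B$.

Let $Q$ have dense image $D$. By (\ref{tame}) we may assume that the relation $\{(a,q): q\to a\in D\}$ is total, so that it includes one of our $R$. Then $A_R\times_AQ$ is an \emph{mvs} of $A_R\times_AB\to A_R$. It includes one of the collected \emph{mvs}s, whose image lies in $G$ and is included in $Q$.
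\end{proof}

\subsection{Multiple choice and W-types}

Assume now that the site is tame and that $\E$ satisfies \PiS{} and \ax{AMC}. It is important in the next lemma that $Z$ need not be a sheaf.

\begin{lemm}\label{lift}
For each set $A$ there is a set $\mathcal I$ of locally surjective maps from sets to $A$ such that, for every locally surjective $Z\to A$,
\[ J(\text{some member of $\mathcal I$ factors through }Z\to A). \]
\end{lemm}
\begin{proof}
Take $\B$ as in (\ref{tame}), and a weakly initial set of surjections $p_i\colon A_i\to A$. The pairs $(i,\gamma\colon A_i\to\B)$ form a set, by \PiS. Each determines a dense subset
\[ A_{i,\gamma}=\{a'\in A_i:\gamma(a')\text{ holds}\}. \]
Collect weakly initial sets of surjections onto all the $A_{i,\gamma}$, and let $\mathcal I$ consist of their composites with the $p_i$.

Given $Z$, choose a subset $Z_0$ whose image $D\subseteq A$ is dense, using Lemma~\ref{small}(1) and collection. By (\ref{tame}) we may assume that $\{(a,q): q\to a\in D\}$ maps onto $A$. So there are $i$ and $\gamma$ such that $\gamma(a')$ implies $p_i(a')\in D$, for all $a'\in A_i$. Then $A_{i,\gamma}\times_AZ_0\to A_{i,\gamma}$ is surjective, and one of the collected surjections factors through it.
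\end{proof}

\begin{prop}
The sheaves satisfy \ax{AMC}. If $\E$ satisfies \ax{WS}, so do the sheaves.
\end{prop}
\begin{proof}
Let $A$ be a dense subset of a sheaf $X$. Each $D\to A$ in $\mathcal I$ induces a cover $\sh D\to X$. These covers are weakly initial: apply Lemma~\ref{lift} to the pullback to $A$ of a cover $Z\to X$, and extend the resulting map $D\to Z$ to $\sh D$.

Now let $B\to A$ be a map of small sheaves and let $W$ be its W-type in sheaves. Choose dense subsets $A^0\subseteq A$ and $B^0\subseteq B$, and put $B^0_a=B^0\cap B_a$. The structure map of $W$ assigns an element $\sup_at$ to each $a\in A$ and $t\colon B^0_a\to W$. By collection there is a set of pairs $(a,\pi\colon D\to B^0_a)$ which includes, for each $a\in A^0$, a set $\mathcal I$ as in Lemma~\ref{lift} for $B^0_a$; every $\pi$ is locally surjective. Let $T$ be the W-type in $\E$ with these pairs as labels and the domains $D$ as arities. It is a set, by \ax{WS}.

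By recursion we assign to each $\tau\in T$ a subset $r(\tau)\subseteq W$ with at most one element:
\[ r(\sup\nolimits_{(a,\pi)}s)=\{\sup\nolimits_at : t\colon B_a^0\to W,\ \forall\delta\in D\ \ t(\pi\delta)\in r(s\delta)\}. \]
This is legitimate because $W$ is a sheaf and $\pi$ has dense image. There is at most one such $t$. There is one exactly if all $r(s\delta)$ are inhabited and $\pi\delta=\pi\delta'$ implies $r(s\delta)=r(s\delta')$, and this condition is bounded.

So $W_0=\bigcup_{\tau\in T}r(\tau)$ is a set. We claim that $\overline{W_0}$ is a subalgebra of $W$. Let $a\in A$ and $t\colon B^0_a\to\overline{W_0}$. As the goal $\sup_at\in\overline{W_0}$ is $J$-closed, we may assume that $a\in A^0$. The projection
\[ \{(b,\tau)\in B^0_a\times T: t(b)\in r(\tau)\}\to B^0_a \]
is locally surjective. By Lemma~\ref{lift} we may therefore assume that there are a label $(a,\pi)$ and a map $s\colon D\to T$ with $t(\pi\delta)\in r(s\delta)$ for all $\delta$. Then $\sup_at\in r(\sup_{(a,\pi)}s)$, which proves the claim. By induction $W=\overline{W_0}$, so $W$ is small.
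\end{proof}

This completes the proof of Theorem~\ref{B}(2).

\subsection{Necessity}

We return to a general category $\C$ with small codomain map.

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Let $A\to\y c$ be a presheaf whose elements form a set. Put $B=\sum_{a\in A}\y|a|$, mapping to $A$ by $(a,f)\mapsto af$. By Proposition~\ref{sol}, this pair has a solution set $G$. For $(g,P)\in G$, write $\mathrm{im}\,P\subseteq g^*A$ for the pointwise image of $P$. It is dense, and it is a set by \ax{B}. So
\[ \B=\{\,[(k,a)\in\mathrm{im}\,P] : (g,P)\in G,\ (k,a)\in g^*A\,\} \]
is a set of covering sieves.

Let $D\subseteq A$ be a dense subpresheaf which is a set, and put
\[ Q=\{(a,f)\in B: a\in D\}. \]
Then $Q$ is closed. For if $(a,fm)\in Q$ for all $m$ in a covering sieve, then $a\in D$, \emph{because that sieve is inhabited}. The image of $Q$ is $D$, so $(\mathrm{id}_c,Q)$ is an \emph{mvs}. Hence there is a covering sieve $T$ on $c$ such that every $h\in T$ can be written as $gk$, with $(g,P)\in G$ and $k^*P\subseteq h^*Q$.

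Let $a\in A$ lie over such an $h$, so that $(k,a)\in g^*A$. If $m\in[(k,a)\in\mathrm{im}\,P]$, there is $(km,b)\in P$ with $b$ mapping to $am$. Then $(m,b)\in k^*P\subseteq h^*Q$, so $b\in Q$ and $am\in D$. Thus $[a\in D]$ includes the member $[(k,a)\in\mathrm{im}\,P]$ of $\B$.
\end{proof}

The site $\C^+$ has underlying category $\C\times\{0<1<2\}$. A sieve $S$ on $(c,i)$ amounts to sieves $S_0\supseteq\dots\supseteq S_i$ on $c$, where $S_k$ lists the arrows with domain in layer $k$. For $i\ne1$, only the maximal sieve covers. For $i=1$, the sieve $S$ covers if $S_0$ is maximal and $S_1$ covers $c$. Stability and local character follow at once from those of $\C$. The codomain map is small, \ax{B} holds, and all covering sieves are inhabited. Since the covers of $(c,1)$ correspond to those of $c$, the site $\C^+$ is presentable if and only if $\C$ is.

\begin{proof}[Proof of Theorem~\ref{C}]
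If $\C$ is presentable, so is $\C^+$, and Theorem~\ref{B}(2) applies.

Conversely, if $\Sh(\C^+)$ satisfies \ax{F}, then $\C^+$ is tame by Theorem~\ref{B}(3). Apply tameness to $\y(c,1)\to\y(c,2)$. A covering sieve $D$ on $(c,1)$ is a dense subpresheaf of $\y(c,1)$, and the sieve $T$ on $(c,2)$ has to be maximal. So $D=[\mathrm{id}\in D]$ includes a member of $\B$. Hence the members of $\B$ on $(c,1)$ present the covers of $c$.
\end{proof}

Consequently, among sites with small codomain map satisfying \ax{B}, the presentable ones form the largest class which is closed under $(-)^+$ and for which fullness is inherited.

\section{Sheaf models without a presentation}

We now show that our conditions are distinct, working in {\bf ZFC} with an inaccessible cardinal $\kappa$.

\begin{theo}\label{ex}
Over suitable predicative categories with small maps satisfying \ax{F}, there are finite categories with topologies satisfying \ax{B} such that, respectively:
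\begin{enumerate}
\item covers are inhabited and the site is tame, but it is not presentable;
\item covers are inhabited and the sheaves satisfy \PiS, but not \ax{F};
\item the sheaves satisfy \ax{F}, but the site is not tame.
\end{enumerate}
\end{theo}

Part (3) shows that Theorem~\ref{B}(3) fails without inhabited covers. Part (2) gives another proof, in the categorical setting, that exponentiation does not imply fullness; for set theory this is due to Lubarsky \cite{Lub}.

The bases come from large sites. Let $\E_0$ be the category of sets, with the maps whose fibres have size less than $\kappa$ as small maps. From now on ``set'' means small object. Let $\mathbb P$ be either the class of ordinals below $\kappa$ or the class of finite subsets of $\kappa$. There is an arrow $q\to p$ when $q\supseteq p$, and the topology is trivial. Every subset of $\mathbb P$ lies in one of the sets $\mathbb P_\lambda=\{p:p\subseteq\lambda\}$ with $\lambda<\kappa$.

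\begin{lemm}
$\K=\mathrm{Sh}_{\E_0}(\mathbb P)$ is a predicative category with small maps satisfying \ax{F}.
\end{lemm}
\begin{proof}
We apply Theorem~\ref{A}. Condition \ax{B} is trivial in $\E_0$, and \ax{L} holds because unions are pullbacks. The sieve in \ax{H} consists of those $g\supseteq c$ such that, for each $(d,S)\in\mathcal G$, some member of $S$ is included in $g\cup d$. If all the data lie in $\mathbb P_\lambda$, this depends only on $g\cap\lambda$. So the sieve is generated by its members in $\mathbb P_\lambda$.

Consider a pair $\sum_k\y b_k\to\sum_i\y a_i\to\y c$ with all objects in $\mathbb P_\lambda$, and an \emph{mvs} $Q$ over $g$. By the axiom of choice there is a function $\sigma$ selecting, for each $i$, a summand over $i$ whose element at stage $a_i\cup g$ exists and lies in $Q$. Since $b_{\sigma i}\subseteq\lambda$, we have $b_{\sigma i}\subseteq a_i\cup(g\cap\lambda)$. So $\sigma$ already generates an \emph{mvs} over $g\cap\lambda$, whose restriction to $g$ is included in $Q$. The possible pairs $(g\cap\lambda,\sigma)$ form a set, which gives a solution set.
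\end{proof}

For $\mathbb P=\kappa$, this is a categorical version of the first model in \cite{Lub}.

In $\K$, the object $\Ps1$ consists of the set-generated sieves. As any two conditions have a common extension, a sieve is nonempty if and only if its restrictions are. So the nonempty sieves form a bounded topology on the terminal category in $\K$, namely double negation. Call this site $\mathcal N$. A stage $p$ forces $J\varphi$ if and only if some $q\supseteq p$ forces $\varphi$. The sheaves on $\mathcal N$ are the presheaves on $\mathbb P$ whose restriction maps are bijective.

In the internal logic of $\K$, a sheaf with a dense subset is a set. Indeed, let $Y$ be such a sheaf over the stage $p$. Each generator of the dense subset is the restriction of a unique element of $Y(p)$. By density and injectivity of restriction, every element of $Y(p)$ arises in this way. So $Y(p)$ is a set, and it generates $Y$.

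\begin{proof}[Proof of Theorem~\ref{ex}]
(1) Take $\mathbb P=\kappa$. The site $\mathcal N$ is not presentable. For let $\B$ be a set of dense truth values. It is generated by fewer than $\kappa$ nonempty sieves, so at some stage $\lambda$ it contains only the maximal sieve. The dense sieve on $\lambda$ generated by $\lambda+1$ does not include that.

On the other hand, every dense subset $D$ of a set $A$ satisfies $J(D=A)$. For each generator of $A$ enters $D$ at some stage, and there are fewer than $\kappa$ generators.

Let $\mathcal N'$ be the restriction of $\mathcal N^+$ to $\{0<1\}$. Its covers are inhabited, and like $\mathcal N$ it is not presentable. It is tame, with $\B$ consisting of the maximal sieves. Over the object $0$ this is trivial. Over $1$, a dense $D\subseteq A$ has $D_0=A_0$ and $D_1$ dense in $A_1$. So some dense $r$ implies $D_1=A_1$, and the covering sieve $T=(\top,r)$ works.

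(2) Take $\mathbb P=\kappa$ and the site $\mathcal N^+$. Fullness fails, by Theorem~\ref{C}. We claim that small maps of sheaves are pointwise small. Let $G$ be a dense subpresheaf of a fibre $Y_x$ whose elements form a set. In layers $0$ and $2$ we have $G=Y_x$. The elements of layer $1$ over a given element of layer $0$ form a sheaf on $\mathcal N$, in which $G$ is dense. By the observation above they form a set, which proves the claim. Dependent products of sheaves are computed as in presheaves. As \PiS{} holds in $\K$, and hence in presheaves over $\K$, it holds in the sheaves.

(3) Let $\mathbb P$ consist of the finite subsets of $\kappa$, and take the site $\mathcal N$. Its sheaves are the constant presheaves, and a map of these is small if and only if its fibres are sets. So the category of sheaves is equivalent to $\E_0$ with its small maps, and it satisfies \ax{F}.

Suppose that $\B$ witnesses tameness for $A=\mathbb N$ at the stage $\emptyset$. Choose $\lambda$ such that $\B$ is generated by sieves whose generators lie in $\mathbb P_\lambda$. Let $D\subseteq\mathbb N$ contain $n$ at stage $p$ if and only if $\lambda+n\in p$. This is a dense subset. Given any stage $r$, choose $n$ with $\lambda+n\notin r$. Every member of $\B$ at stage $r$ contains a condition $r\cup s$ with $s\subseteq\lambda$, and this condition does not force $n\in D$. So no stage forces $\forall n\,\exists q\in\B\,(q\to n\in D)$, which contradicts (\ref{tame}).
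\end{proof}

\end{document}
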